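# On Pure Strategies against a Less Informed Opponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player who may not randomise can still surprise a less informed opponent, because outcomes of chance that only she has seen can serve as her coins. Winning strategies in such stochastic games are known to need non-elementary memory in general, but the complexity of deciding the winner has remained open.

We show that positive reachability is ACKERMANN-complete, and that positive safety is undecidable. Almost-sure reachability is much cheaper. It is EXPTIME-complete if the player is perfectly informed, and 2-EXPTIME-complete if she only has to see everything that her opponent sees and does. This completes the classification of these games for reachability, safety, Büchi and co-Büchi objectives.

Our results also revise the published memory bounds for a perfectly informed player. No primitive recursive amount of memory suffices for positive reachability, whereas doubly exponential memory suffices for almost-sure reachability.

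## 1. Introduction

Stochastic games with partial observation model a controller, Eve, who interacts with chance and with an opponent, Adam. Their quantitative analysis is undecidable, so one asks whether Eve can win with positive probability, or almost surely. For reachability objectives and randomised strategies, Bertrand, Genest and Gimbert [BGG09] answered both questions.

A controller that has no source of randomness must use a *pure* strategy. Pure strategies are well understood when Adam knows at least as much as Eve. Both reachability problems are then EXPTIME-complete if he is perfectly informed [CD14a, CLS18], and 2-EXPTIME-complete in general [CD14b, CLS18].

The opposite order of information behaves differently. Chatterjee and Doyen [CD14a] discovered that Eve then has to count the histories that Adam cannot tell apart, and that this can take non-elementary memory. Reachability is known to be decidable if Eve is perfectly informed [CD14a, CD14b]. To our knowledge, however, no elementary algorithm was known for either winning mode, and no lower bound beyond the EXPTIME-hardness inherited from partially observable MDPs (POMDPs).

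This raises the question of how hard it is to beat a less informed opponent with a pure strategy. Parts of our answer resemble an idea that Schewe, Tang and Zhanabekova [STZ] used to decide whether an automaton is good for MDPs. They view qualitative success as a property of the tree that chance unravels: all branches must remain viable, while each obligation needs only one branch to make progress. They *widen* this tree, so that every obligation has a private copy of each direction, and then *prune* the branches that no obligation uses. In their setting the tree is the object being searched for, so copies are free. In ours the game supplies the tree, and Eve has to earn her copies. The complexity is determined by how hard this is.

We first show that, for positive winning, copies are a resource that can simulate counters with resets. This gives ACKERMANN-hardness (Section 3), and pruning gives a matching upper bound (Section 4).

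We then turn to almost-sure winning (Section 5). Eve must now be able to win from *every* situation that she enters. We show that she can then repeatedly double her copies, so that unlimited widening becomes available. It is therefore enough to count to two.

Finally, we show that positive safety is undecidable (Section 6). The same construction shows that the three-player games of [CD14b], which are shown there to be decidable for safety and reachability when the first player is perfectly informed, are undecidable for Büchi and co-Büchi objectives.

The table gives the resulting picture, with new entries in bold. Where two classes are listed, the first is for a perfectly informed Eve.

| Objective | Positive | Almost-sure |
|---|---|---|
| reachability | **ACKERMANN-complete** | **EXPTIME- / 2-EXPTIME-complete** |
| Büchi | undecidable [BGB12] | **EXPTIME- / 2-EXPTIME-complete** |
| safety | **undecidable** | in P / in EXPTIME [Rei84] |
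| co-Büchi | **undecidable** | undecidable [BGB12] |

Two of our results conflict with [CD14a]. For a perfectly informed Eve, that paper states that non-elementary memory, described as a tower of exponentials, is necessary and sufficient in both winning modes. By Section 7, a tower is not sufficient for positive winning and not necessary for almost-sure winning. Our proofs use none of those bounds, and we do not attempt to locate the discrepancy in theirs. We do build on two ideas from [CD14a]: counting indistinguishable histories, and letting Adam halve their number.

## 2. Preliminaries

### 2.1 Games

A *game* is a tuple $G=(Q,q_0,A,B,\delta,\mathcal O_E,\mathcal O_A)$. Here $Q$ is a set of $n$ states with initial state $q_0$, and $A$ and $B$ are the finite action sets of Eve and Adam. The function $\delta$ maps $Q\times A\times B$ to rational distributions on $Q$, and $\mathcal O_E$ and $\mathcal O_A$ are partitions of $Q$ into *observations*. We write $\mathrm{Post}(S,a,b)$ for the union of the supports of $\delta(s,a,b)$ over $s\in S$, and $\eta$ for the least positive transition probability.

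In each round the players choose actions simultaneously, and $\delta$ determines the next state. A *history* of length $k$ is a sequence $s_0a_0b_0s_1\dots s_k$ of transitions with positive probability. It starts in $q_0$ unless we say otherwise. Eve's *view* of it is $(b_0,O_1)\dots(b_{k-1},O_k)$, where $s_j\in O_j\in\mathcal O_E$. Adam's view is $o_1\dots o_k$, where $s_j\in o_j\in\mathcal O_A$.

Throughout, Eve is *better informed*: she sees Adam's actions, and $\mathcal O_E$ refines $\mathcal O_A$. She is *perfectly informed* if all her observations are singletons, which agrees with the definition in [CD14a]. Adam is *blind* if $\mathcal O_A=\{Q\}$.

A *pure strategy* maps the views of a player to actions. For a blind Adam it is an infinite word over $B$. Strategies of Eve are pure unless we say otherwise. A strategy has *memory* $m$ if a transducer with $m$ states computes it from the view.

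For a set of states, the reachability, safety, Büchi and co-Büchi objectives ask that the play visits it, stays in it, visits it infinitely often, or eventually stays in it, respectively. Eve wins *positively* (resp. *almost surely*) if she has a strategy that meets the objective with positive probability (resp. probability one) against every strategy of Adam. Adam may randomise. As a randomised strategy is a mixture of pure ones, it suffices to consider his pure strategies (see [CDGH10]).

We write $T$ for the target of a reachability objective. In upper bounds we assume, without loss of generality, that its states are absorbing.

**Example 2.1.** Suppose that both players choose a bit $k$ times, and that Eve wins if their bits differ every time. Adam defeats each pure strategy by copying it. Now suppose that the game starts with $k$ coin tosses that only Eve sees. She then wins positively by playing their outcomes. She needs $2^k$ histories that Adam cannot tell apart, one for each of his words.

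**Lemma 2.2.** *Let $\sigma$ be a pure or randomised strategy of Eve. Suppose that, for every pure strategy $\pi$ of Adam, some history from $s$ that is consistent with $\sigma$ and $\pi$ ends in $T$. Then there is a $k$ such that, for every $\pi$, there is such a history of length at most $k$.*

*Proof.* Adam's pure strategies form a product of finite sets, which is compact. Those that admit such a history of length at most $k$ form an open set. These sets increase with $k$ and cover the space. ∎

### 2.2 Reset Machines

A *reset machine* $\mathcal R$ has a finite set $L$ of locations, an initial location $\ell_0$, counters $1,\dots,d$ over $\mathbb N$, and finitely many rules $(\ell,\mathit{op},\ell')$. The operation $\mathit{op}$ increments a counter, decrements it, or resets it to zero. A decrement of a counter with value zero is *blocked*. A *run* is a finite or infinite sequence of rules that can be executed from $\ell_0$ with all counters zero.

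We assume that exactly two rules, $\rho(\ell,0)$ and $\rho(\ell,1)$, leave each location $\ell$; they may be equal. Larger out-degrees can be split by acyclic auxiliary rules that reset an extra counter. A dead end can be given a self-loop that decrements this counter and is therefore always blocked.

Let $F_\omega$ be the Ackermann function. ACKERMANN is the class of problems that can be solved in time $F_\omega(p(\text{input size}))$ for some primitive recursive $p$. This class is unchanged if an elementary function is applied to the time bound, and problems that are hard for it are not primitive recursive [Sch16]. We use two known results.

**Theorem 2.3** ([Sch10, Sch16]). *It is ACKERMANN-hard to decide whether a reset machine has a run that reaches a given location.*

**Theorem 2.4** ([FFSS11, Sch16]). *Let $g(x)=x^2+1$. There is a primitive recursive function $p$ with the following property. If $v_0,\dots,v_k\in\mathbb N^\tau$ satisfy $\|v_j\|_1\le g^j(n_0)$ for all $j$, and $v_i\not\le v_j$ for all $i<j$, then $k\le F_\omega(p(\tau+n_0))$.*

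## 3. ACKERMANN-Hardness

We first outline the reduction from Theorem 2.3. Chance forks the play into a control branch and one branch for each counter. Adam cannot see which branch is taken. Like the automaton that faces the witness Markov chain of [STZ, Section 5], he must therefore be correct on all of them at once.

The control branch forces Adam to name the rule that Eve has chosen, and his action passes this rule on to the other branches. A counter value $c$ is represented by $2^c$ histories. An increment doubles them, and a decrement lets Adam remove half of them. After a blocked decrement none is left, and Adam can expose this with a test.

**Definition 3.1.** For a reset machine $\mathcal R$, the game $\mathsf{fork}(\mathcal R)$ has the following states: an initial state $\iota$, two absorbing states $\top$ and $\bot$, the locations of $\mathcal R$, and two states $(i,0)$ and $(i,1)$ for each counter $i$.

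Eve is perfectly informed and chooses a bit $e$. Adam is blind. He either plays $\mathsf{test}_i$ for a counter $i$, or plays a pair $(\rho,x)$ of a rule and a bit, in which case he *names* $\rho$. The transitions are as follows.

1. From $\iota$, regardless of the actions, the game moves uniformly to one of $\ell_0,(1,0),\dots,(d,0)$.
2. On $\mathsf{test}_i$, the states of counter $i$ move to $\top$. All locations and all states of other counters move to $\bot$.
3. On $(\rho,x)$, a location $\ell$ moves to $\top$ if $\rho\ne\rho(\ell,e)$. Otherwise it moves to the destination $\ell'$ of $\rho$, except that, if $\rho$ resets a counter $i$, it moves to $\ell'$ and to $(i,0)$ with probability $\frac12$ each.
4. On $(\rho,x)$, a state $(i,s)$ moves to $(i,0)$ and to $(i,1)$ with probability $\frac12$ each if $\rho$ increments $i$. It moves to $\bot$ if $\rho$ resets $i$, or if $\rho$ decrements $i$ and $e=x$. Otherwise it does not move.

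The round played in $\iota$ is round $0$. Once both strategies are fixed, we write consistent histories as sequences of states. The next two lemmas show that Eve can follow every run, and that she can do nothing else.

**Lemma 3.2.** *Let $\rho_1\rho_2\dots$ be a finite or infinite run of $\mathcal R$ with locations $\ell_0\ell_1\dots$. Eve has a strategy, depending only on the visited states, such that one of the following holds for every word of Adam:*

1. *some consistent history ends in $\top$; or*
2. *for every step $t$ of the run, Adam names $\rho_t$ in round $t$ and the history $\iota\ell_0\dots\ell_t$ is consistent.*

*Proof.* If Eve is in $\ell_{t-1}$ in round $t$, she plays a bit that selects $\rho_t$. In the states of counter $i$ she keeps a stack of bits, which is empty when she enters these states. If $\rho_t$ increments $i$ and round $t$ leads to $(i,s)$, she pushes $s$. If $\rho_t$ decrements $i$, she pops a bit in round $t$ and plays it. In all other cases she plays $0$.

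Let $c_t(i)$ be the value of counter $i$ after $t$ steps of the run. Suppose that Adam has named $\rho_1,\dots,\rho_t$ in rounds $1,\dots,t$. We claim that $\iota\ell_0\dots\ell_t$ is consistent. We also claim that, for every $i$ and every $z\in\{0,1\}^{c_t(i)}$, some consistent history ends in counter $i$ with stack $z$ after round $t$.

This holds for $t=0$. For the induction step, the control history is extended by item 3 of Definition 3.1, and only the counter affected by the rule changes.

- An increment extends every stack by both bits.
- A decrement has $c_t(i)\ge1$. For every $z\in\{0,1\}^{c_t(i)-1}$, the history whose stack is $z$ topped by $1-x$ survives, and its new stack is $z$.
- A reset lets the control history start a new history in counter $i$, with the empty stack.

Now consider the first step $t$ of the run for which Adam does not name $\rho_t$, if there is one. If he names another rule, the control history moves to $\top$. If he plays $\mathsf{test}_i$, a history in counter $i$, which exists by the claim, moves to $\top$. ∎

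**Lemma 3.3.** *For every strategy of Eve, Adam has a word such that no consistent history reaches $\top$ and one of the following holds.*

1. *There is an infinite run $\rho_1\rho_2\dots$ such that Adam names $\rho_t$ in every round $t\ge1$, and consistent histories visit only locations of this run.*
2. *There is a finite run, followed by a blocked decrement, such that consistent histories visit only locations of this run and the destination of this decrement. From some round on, all consistent histories are in $\bot$.*

*Proof.* We construct Adam's word round by round, together with a run. We maintain the following invariant after round $t$, where the run has reached location $\ell_t$ with counter values $c_t$:

- exactly one consistent history ends in a location, and this location is $\ell_t$;
- at most $2^{c_t(i)}$ consistent histories end in counter $i$;
- all other consistent histories end in $\bot$.

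It holds after round $0$. Let $\rho$ be the rule that Eve selects on the control history. Adam plays $(\rho,x)$. If $\rho$ decrements $i$, then $x$ is a bit that Eve plays on at least half of the histories in counter $i$. Otherwise $x=0$.

An increment doubles the number of histories in its counter. A reset replaces them by a single one. A decrement leaves at most $\lfloor 2^{c_t(i)}/2\rfloor$ of them. Thus the invariant is preserved unless $\rho$ is a blocked decrement of some counter $i$. In that case no history remains in counter $i$. Adam then plays $\mathsf{test}_i$, which takes all histories to $\bot$, and we are in the second case. If this never happens, we are in the first case. ∎

**Theorem 3.4.** *Positive reachability is ACKERMANN-hard, even if Eve is perfectly informed and has two actions, and Adam is blind.*

*Proof.* Let $\ell_f$ be the location of Theorem 2.3. We may assume that no decrement leads to $\ell_f$: otherwise we use a fresh location with an incrementing self-loop, which is reached from the old one by an increment. We show that Eve wins $\mathsf{fork}(\mathcal R)$ positively for $T=\{\top,\ell_f\}$ if, and only if, some run reaches $\ell_f$.

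**'if':** Apply Lemma 3.2 to such a run. Against every word, some consistent history ends in $\top$ or in $\ell_f$.

**'only if':** If no run reaches $\ell_f$, then the word from Lemma 3.3 keeps all consistent histories out of $T$. ∎

## 4. Decision Procedure for Positive Winning

In this section, we translate reachability into a game of perfect information on multisets, and then solve this game by pruning. The translation extends the counting abstraction of [CD14a] to a better informed Eve. We allow for restrictions on her actions, as these are needed in Section 5.

### 4.1 The Counting Game

A *belief* is a non-empty subset of an observation of Eve. If she has belief $S$, plays $a$ and sees $(b,O)$, her new belief is $\mathrm{Post}(S,a,b)\cap O$.

Let $\mathcal W$ be a set of beliefs. An action $a$ is *allowed* at $S$ if $\mathrm{Post}(S,a,b)\cap O$ is empty or in $\mathcal W$ for all $b\in B$ and $O\in\mathcal O_E$. We call $\mathcal W$ *closed* if each of its beliefs has an allowed action. A strategy *stays in $\mathcal W$ from $S$* if, starting with belief $S$, it always plays an action that is allowed at the current belief. If $\mathcal W$ is closed, such a strategy exists for every $S\in\mathcal W$.

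Fix a closed set $\mathcal W$. A *type* is a pair $(D,S)$ with $S\in\mathcal W$ and $\emptyset\ne D\subseteq S$. The belief $S$ determines the allowed actions, while $D$ contains the states from which we try to reach the target. A type is *final* if $D\cap T\neq\emptyset$. We write $\Theta$ for the set of types and $\tau=|\Theta|$. Then $\tau\le3^n$, and $\tau\le n$ if Eve is perfectly informed.

For an allowed action $a$, an action $b\in B$ and an observation $o\in\mathcal O_A$, the *$(a,b,o)$-successors* of $(D,S)$ are the types

$$\big(\mathrm{Post}(D,a,b)\cap O,\ \mathrm{Post}(S,a,b)\cap O\big),$$

where $O\in\mathcal O_E$ ranges over the observations with $O\subseteq o$ and $\mathrm{Post}(D,a,b)\cap O\ne\emptyset$.

**Definition 4.1.** The positions of the *counting game* over $\mathcal W$ are the finite multisets $v\in\mathbb N^\Theta$. Their elements are called *tokens*. A round has three moves:

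1. Eve assigns an allowed action to each token.
2. Adam chooses $b\in B$.
3. Eve chooses $o\in\mathcal O_A$.

Each token with action $a$ is then replaced by one token for each of its $(a,b,o)$-successors. Eve wins as soon as some token is final. We write $U_k$ for the set of positions from which she can win within $k$ rounds.

Each $U_k$ is upward closed, as additional tokens can be given arbitrary allowed actions and otherwise be ignored.

Intuitively, the tokens are views of Eve that Adam cannot tell apart. He moves after her assignment because he knows her strategy. She chooses his observation because one successful branch is enough.

**Lemma 4.2.** *Let $v$ consist of the tokens $(D_1,S_1),\dots,(D_m,S_m)$. Then $v\in U_k$ if, and only if, there are strategies $\sigma_1,\dots,\sigma_m$, where $\sigma_j$ stays in $\mathcal W$ from $S_j$, with the following property:*

$(\ast)$ *For every pure strategy $\pi$ of Adam, there are a $j$ and a history of length at most $k$ that starts in $D_j$, is consistent with $\sigma_j$ and $\pi$, and ends in $T$.*

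*Proof.* We use induction on $k$. If some token is final, both sides hold. If no token is final and $k=0$, both fail. Assume that no token is final and $k>0$.

**'only if':** Let $a_1,\dots,a_m$ be a winning assignment. For each $b$, let $o_b$ be Eve's answer and $v_b\in U_{k-1}$ the resulting position. The tokens of $v_b$ correspond to distinct pairs $(j,O)$ with $O\subseteq o_b$. The induction hypothesis for $v_b$ provides a strategy $\sigma_{j,b,O}$ for each of them.

Let $\sigma_j$ start with $a_j$ and continue with $\sigma_{j,b,O}$ after seeing $(b,O)$. Where no such strategy was provided, it continues with any strategy that stays in $\mathcal W$. This is well defined because Eve sees both $b$ and $O$.

Given $\pi$, let $b$ be its first action. Apply $(\ast)$ for $v_b$ to the strategy $w\mapsto\pi(o_bw)$. We obtain a history to $T$ that starts in $\mathrm{Post}(D_j,a_j,b)\cap O$ for some pair $(j,O)$. Prefixing it with a transition from $D_j$ gives the required history.

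**'if':** Suppose that $v\notin U_k$, and let each $\sigma_j$ stay in $\mathcal W$ from $S_j$. Assign to token $j$ the first action of $\sigma_j$. Adam then has an action $b$ such that, for every $o$, the resulting position is not in $U_{k-1}$.

Apply the induction hypothesis to this position and the continuations of the $\sigma_j$. It yields a strategy $\pi_o$ for which none of its tokens has a consistent history of length at most $k-1$ to $T$. The strategy that plays $b$, and then follows $\pi_o$ after seeing $o$, refutes $(\ast)$. ∎

The set of all beliefs is closed and allows all actions. With Lemma 2.2, we therefore have:

**Corollary 4.3.** *Eve wins positively if, and only if, she wins the counting game over the set of all beliefs from the single token $(\{q_0\},\{q_0\})$.*

### 4.2 Pruning

A position can be arbitrarily large, but Eve needs only one token for each sequence of Adam's choices. The others can be pruned.

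**Lemma 4.4.** *Every $v\in U_k$ contains a sub-multiset in $U_k$ with at most $|B|^k$ tokens.*

*Proof.* If $v$ has a final token, we keep only this token. This covers $k=0$. Otherwise, fix a winning assignment and Eve's answer to each $b$. By induction, the position reached for $b$ contains some $w_b\in U_{k-1}$ with at most $|B|^{k-1}$ tokens.

We keep those tokens of $v$ that produce a token of some $w_b$. There are at most $|B|^k$ of them. With the same actions and answers, they produce a position that contains $w_b$ when Adam chooses $b$. This position is in $U_{k-1}$ by upward closure. ∎

**Theorem 4.5.** *Positive reachability is ACKERMANN-complete.*

*Proof.* Hardness is Theorem 3.4. For membership, we use the standard backward computation on upward closed sets [ACJT00].

Let $M_k$ be the set of positions in $U_k$ with at most $|B|^k$ tokens. By Lemma 4.4, $U_k$ is the upward closure of $M_k$. We can therefore compute $M_{k+1}$ from $M_k$ by trying all positions with at most $|B|^{k+1}$ tokens and all moves of one round. We stop at the least $k^*$ with $U_{k^*+1}=U_{k^*}$, and then $U_{k^*}$ contains all winning positions. The running time is elementary in $k^*$ and the size of $G$.

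It remains to bound $k^*$. For $0\le j<k^*$, choose $v_j\in M_{j+1}\setminus U_j$. If $i<j$ and $v_i\le v_j$, then $v_j\in U_{i+1}\subseteq U_j$, which is false. Moreover, $\|v_j\|_1\le|B|^{j+1}\le g^j(|B|)$. Theorem 2.4 thus gives $k^*\le F_\omega(p(3^n+|B|))+1$. The claim follows from Corollary 4.3. ∎

## 5. Decision Procedure for Almost-Sure Winning

We first show that almost-sure winning amounts to winning the counting game from *every* single token. Although the question for one given token is ACKERMANN-hard, the question for all of them together has a simple criterion.

### 5.1 From Almost-Sure to Positive Winning

We call a closed set $\mathcal W$ *good* if Eve wins the counting game over $\mathcal W$ from every position that consists of one token.

**Lemma 5.1.** *Eve reaches $T$ almost surely if, and only if, $\{q_0\}$ belongs to a good set of beliefs.*

*Proof.* **'only if':** Let $\sigma$ win almost surely, and let $\mathcal W$ contain the beliefs of Eve after the histories consistent with $\sigma$. Let $S$ be her belief after a view $u$, and let $\sigma_u$ be the continuation of $\sigma$ after $u$. Then $\sigma_u$ stays in $\mathcal W$ from $S$. In particular, $\mathcal W$ is closed.

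Let $s\in S$, and let $\pi'$ be a pure strategy of Adam. Some history $h$ with view $u$ is consistent with $\sigma$ and ends in $s$. Let Adam first play his actions from $h$, whatever he observes, and then follow $\pi'$. The history $h$ then has positive probability. As $\sigma$ wins almost surely and $T$ is absorbing, $\sigma_u$ reaches $T$ from $s$ with probability one against $\pi'$.

By Lemmas 2.2 and 4.2, Eve wins the counting game from every token $(D,S)$.

**'if':** Choose $N\ge1$ such that all single tokens are in $U_N$. For $s\in S\in\mathcal W$, let $\sigma_{s,S}$ be the strategy that Lemma 4.2 provides for the token $(\{s\},S)$.

Eve plays in *blocks*. A block consists of $n$ phases of $N$ rounds, one phase for each state of the game. At the start of a block, she places a marker named $q$ on each state $q$ of her belief. After a round with actions $a$ and $b$, a marker on $s$ moves to the least state of $\mathrm{Post}(\{s\},a,b)$, in some fixed order. It is discarded if this state does not match her observation.

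If marker $q$ still exists at the start of phase $q$, let $s$ be its position and $S$ the current belief. Eve then follows $\sigma_{s,S}$ during this phase. Otherwise, she plays arbitrary allowed actions. Her belief always remains in $\mathcal W$.

Fix a pure strategy of Adam and a consistent history that ends in a state $q$ at the start of a block. Then $q$ is in Eve's belief. Consider the continuation in which the actual state makes the same moves as marker $q$ until phase $q$ begins. The marker is not discarded on this continuation, so Eve then follows $\sigma_{s,S}$ from the actual state $s$. By $(\ast)$, some further continuation reaches $T$ within the phase.

Thus, whatever happened before, each block reaches $T$ with probability at least $\eta^{nN}$. Hence $T$ is reached almost surely. ∎

### 5.2 Widening and the Key Criterion

Fix a closed set $\mathcal W$. We introduce two finite variants of the counting game. The first describes what Eve could achieve if copies were free, and the second asks her to earn one copy.

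**Definition 5.2.** The positions of the *wide game* are the sets $Y\subseteq\Theta$. In each round, Adam chooses $b$ and Eve chooses $o$. Then $Y$ is replaced by the set of all $(a,b,o)$-successors of its members, for *all* allowed actions $a$. Eve wins when $Y$ contains a final type.

The *collision game* is the counting game, except that Eve also wins when two tokens have the same type.

Both are reachability games with at most $2^\tau$ positions in which Eve has not yet won. If she can win one of them, she can therefore do so within $2^\tau$ rounds. Our key criterion is:

> **Key Criterion.** For every type $\theta$, Eve wins the wide game from $\{\theta\}$ and the collision game from the single token $\theta$.

Its necessity holds type by type.

**Lemma 5.3.** *If Eve wins the counting game from the single token $\theta$, then she wins the wide game from $\{\theta\}$ and the collision game from $\theta$.*

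*Proof.* A win in the counting game is a win in the collision game. In the wide game, Eve simulates her strategy for the counting game and chooses the same observations. The current set then always contains the types of all simulated tokens. ∎

For sufficiency, we first show that enough copies let Eve widen the play, so that every allowed action has tokens of its own.

**Lemma 5.4.** *Suppose that Eve wins the wide game from $Y$ within $k$ rounds, and that $v$ has at least $|A|^k$ tokens of each type in $Y$. Then $v\in U_k$.*

*Proof.* We use induction on $k$. The claim is clear if $Y$ contains a final type. Otherwise, for each type in $Y$, Eve assigns each allowed action to at least $|A|^{k-1}$ tokens of this type. She answers Adam's choice as in the wide game. The new position has at least $|A|^{k-1}$ tokens of each type in the new set. ∎

It remains to produce these copies. The point is that, wherever a collision occurs, the criterion promises another one.

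**Lemma 5.5.** *If the key criterion holds, then $\mathcal W$ is good. More precisely, every single token is in $U_N$ for $N=2^\tau(\kappa+1)$, where $\kappa=2^\tau\lceil\log_2|A|\rceil$.*

*Proof.* Write $m\cdot\theta$ for the position with $m$ tokens of type $\theta$. We show by induction on $j=0,\dots,\kappa$ that

$$2^{\kappa-j}\cdot\theta\in U_{2^\tau(j+1)}\qquad\text{for all }\theta\in\Theta.$$

For $j=0$, this follows from Lemma 5.4, as $2^\kappa\ge|A|^{2^\tau}$.

For the step from $j$ to $j+1$, let $m=2^{\kappa-j-1}$. From $m\cdot\theta$, Eve plays $m$ identical copies of her strategy for the collision game from $\theta$. Whenever that game is in a position $v$, the counting game is in the position $m\cdot v$.

Within $2^\tau$ rounds she obtains either a final token or at least $2m=2^{\kappa-j}$ tokens of one type. In the latter case, the induction hypothesis and upward closure give a win within another $2^\tau(j+1)$ rounds. This completes the step, and $j=\kappa$ gives the lemma. ∎

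### 5.3 Complexity

**Theorem 5.6.** *Almost-sure reachability is in 2-EXPTIME. It is in EXPTIME if Eve is perfectly informed.*

*Proof.* We start with the set $\mathcal W$ of all beliefs and repeat the following until neither step applies.

1. If some belief in $\mathcal W$ has no allowed action, delete it.
2. Otherwise $\mathcal W$ is closed. If Eve loses the wide game or the collision game over $\mathcal W$ from some type $(D,S)$, delete $S$.

The final set is closed and satisfies the key criterion, so it is good by Lemma 5.5.

Conversely, let $\mathcal W^*$ be good and contained in the current set $\mathcal W$. Actions that are allowed for $\mathcal W^*$ are also allowed for $\mathcal W$, so step 1 deletes no belief of $\mathcal W^*$. For the same reason, Eve wins the counting game over $\mathcal W$ from every token $(D,S)$ with $S\in\mathcal W^*$. By Lemma 5.3, step 2 deletes no belief of $\mathcal W^*$ either.

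The procedure therefore computes the largest good set. By Lemma 5.1, it suffices to check whether this set contains $\{q_0\}$.

Let $\tau$ be the initial number of types. There are at most $\tau$ deletions. Each auxiliary game has at most $2^\tau$ relevant positions, with at most $|A|^\tau$ assignments at each. The running time is thus polynomial in $(2|A|)^\tau$ and the size of $G$. The claim follows, as $\tau\le3^n$ in general and $\tau\le n$ for a perfectly informed Eve. ∎

Matching lower bounds follow from two known results:

- It is EXPTIME-hard to decide whether a safety objective can be met with positive probability in a POMDP [CDH10].
- Almost-sure reachability is 2-EXPTIME-hard when Eve may randomise and remembers her actions, even if she is better informed than Adam [BGG09]. That result is stated for games with signals, which fit our model once the last signals are stored in the state.

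**Theorem 5.7.** *For reachability and for Büchi objectives, almost-sure winning is 2-EXPTIME-complete. It is EXPTIME-complete if Eve is perfectly informed.*

*Proof.* A POMDP is a game in which Eve has one action. She fails to reach $T$ almost surely exactly when Adam can avoid $T$ with positive probability. This gives EXPTIME-hardness.

For 2-EXPTIME-hardness, let $G$ be an instance of the randomised problem. We obtain $G^+$ by inserting a round before each round of $G$. In it, chance draws $r\in A$ uniformly, stores it in the state, and shows it only to Eve. She remains better informed. A pure strategy that wins $G^+$ almost surely yields a randomised one for $G$, as she can draw $r$ herself and imagine a fixed action of Adam in the inserted rounds.

Conversely, let a randomised strategy $\sigma$ win $G$ almost surely. Let $\mathcal W$ contain the beliefs that occur under $\sigma$, computed from Eve's view and her own actions. As in the first half of the proof of Lemma 5.1, $\sigma$ uses only allowed actions, and for all $s\in S\in\mathcal W$ a continuation of $\sigma$ with belief $S$ wins almost surely from $s$. Lemma 2.2 then gives a common bound $N$: from every such pair $(s,S)$, against every pure strategy of Adam, some history of length at most $N$ reaches $T$ using only allowed actions.

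In $G^+$, let Eve play $r$ if it is allowed, and some allowed action otherwise. After any prefix of simulated rounds, she reproduces such a history with probability at least $(\eta/|A|)^N$. She therefore wins almost surely.

Finally, reachability of an absorbing target is a Büchi objective. For the converse, we use the standard reduction (see [CD14a]) that redirects half of the probability leaving each Büchi state to a fresh, observable, absorbing target. This target is reached almost surely if, and only if, the Büchi states are almost surely visited infinitely often in the original game. The upper bounds now follow from Theorem 5.6. ∎

## 6. Undecidability beyond Reachability

Lemmas 3.2 and 3.3 also cover infinite runs. We exploit this with the budget construction known from reset nets and lossy counter machines [DJS99, May03]. We include its proof for completeness.

**Lemma 6.1.** *From a deterministic two-counter machine $\mathcal M$ with initially empty counters, one can construct a reset machine $\mathcal R_{\mathcal M}$ with two properties. The only rule that enters $\ell_0$ is a self-loop $\rho^*$. Moreover, $\mathcal M$ halts if, and only if, $\mathcal R_{\mathcal M}$ has an infinite run that leaves $\ell_0$.*

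*Proof.* The machine has the counters $c_1,c_2$ of $\mathcal M$, a clock $c_3$, and a budget $\beta$. The rule $\rho^*$ increments $\beta$. The other rule from $\ell_0$ resets $c_1$ and starts a simulation of $\mathcal M$. To *move* a unit is to decrement one counter and then increment another.

Each simulated instruction first moves a unit from $\beta$ to $c_3$. An increment of $c_i$ then moves a unit from $\beta$ to $c_i$. A conditional decrement of $c_i$ either moves a unit from $c_i$ to $\beta$ and takes the non-zero branch, or resets $c_i$ and takes the zero branch.

When $\mathcal M$ halts, the machine cleans up. For $i=1,2,3$ in turn, it moves any number of units from $c_i$ to $\beta$ and then resets $c_i$. It then starts a new simulation.

If $\mathcal M$ halts, a large enough budget lets the machine repeat the halting computation forever.

Conversely, consider an infinite run that leaves $\ell_0$. From then on, the sum $\beta+c_1+c_2+c_3$, measured between moves, never increases. It decreases whenever a non-zero counter is reset, so this happens only finitely often. Every simulation is finite because the clock grows and is bounded, and every clean-up is finite too. There are thus infinitely many complete simulations, each starting with empty counters. A sufficiently late one takes zero branches only on empty counters, so $\mathcal M$ halts. ∎

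**Theorem 6.2.** *Positive winning is undecidable for safety and for co-Büchi objectives, even if Eve is perfectly informed and Adam is blind.*

*Proof.* We add to $\mathcal R_{\mathcal M}$ a counter $i_0$ that no rule mentions, and modify $\mathsf{fork}(\mathcal R_{\mathcal M})$ as follows. When Adam names $\rho^*$, every state other than $\iota$, $\top$ and $\bot$ moves to $\bot$ with probability $\frac12$, and otherwise behaves as before. This only adds transitions to $\bot$, so Lemmas 3.2 and 3.3 remain valid.

Eve's objective is to avoid $\bot$. As $\bot$ is absorbing, this is both a safety and a co-Büchi objective. We show that she wins positively if, and only if, $\mathcal M$ halts, which is undecidable [Min67].

**'if':** Apply Lemma 3.2 to an infinite run that leaves $\ell_0$, and fix a word of Adam. If a consistent history reaches $\top$, Eve wins with positive probability. Otherwise Adam names the rules of the run in all rounds. He then never tests and names $\rho^*$ only finitely often. With positive probability, the play enters $(i_0,0)$ and remains there forever.

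**'only if':** Suppose that $\mathcal M$ does not halt. Fix a strategy of Eve and take the word from Lemma 3.3, so that $\top$ is never reached. In the second case of the lemma, every play reaches $\bot$. In the first case, the infinite run never leaves $\ell_0$. Adam then names $\rho^*$ in every round, and $\bot$ is reached almost surely. ∎

In the *games with a weak adversary* of [CD14b], chance is replaced by a third player who helps the first. The question is whether Eve has a strategy such that, for every strategy of Adam, *some* consistent play meets the objective.

**Theorem 6.3.** *Games with a weak adversary are ACKERMANN-hard for reachability objectives, and undecidable for Büchi and co-Büchi objectives. This holds even if the first player sees the state and the second is blind, whether or not the first player also sees the actions.*

*Proof.* We let the third player choose among the successors in $\mathsf{fork}(\mathcal R)$. The strategy of Lemma 3.2 needs only the states, while Lemma 3.3 also covers strategies that see the actions. The first claim thus follows from the proof of Theorem 3.4.

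For the second, consider $\mathsf{fork}(\mathcal R_{\mathcal M})$ and $Z=\{\top\}\cup(L\setminus\{\ell_0\})$. If $\mathcal M$ halts, Lemma 3.2 provides, against every word, a consistent play that eventually stays in $Z$. If $\mathcal M$ does not halt, Lemma 3.3 provides, against every strategy, a word for which no consistent play visits $Z$ infinitely often. ∎

## 7. Memory Requirements

We now derive the memory bounds announced in the introduction.

**Corollary 7.1.** *Consider reachability games with a perfectly informed Eve.*

1. *For positive winning, Ackermannian memory suffices, but no primitive recursive function of the size of the game bounds the required memory.*
2. *For almost-sure winning, doubly exponential memory suffices.*

*Proof.* For the upper bound in the first claim, Eve only needs to remember her view during the first $k^*$ rounds, with $k^*$ as in Theorem 4.5.

For the lower bound, a given strategy with memory $m$ fails to win positively exactly when Adam can surely avoid $T$ in the product of the game and the transducer. This is a safety game with imperfect information on $mn$ states, which the subset construction solves in exponential time [Rei84]. A primitive recursive bound on $m$ would let us try all transducers in primitive recursive time, contradicting Theorem 3.4.

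For the second claim, the strategy from Lemma 5.1 depends only on the belief at the start of the current block and on the view since then. A block has $nN$ rounds. By Lemmas 5.3 and 5.5, we can take $N\le2^n(2^n\lceil\log_2|A|\rceil+1)$. The number of such views is doubly exponential in the size of the game. ∎

## 8. Discussion

We have determined the complexity of qualitative winning with pure strategies against a less informed opponent. Positive reachability is ACKERMANN-complete and positive safety is undecidable. Almost-sure reachability is 2-EXPTIME-complete, and EXPTIME-complete under perfect information.

The gap between the two winning modes comes from what may happen to a branch. For positive winning, branches can be discarded. Even a huge number of copies may later be reset, so it cannot simply be treated as infinite. For almost-sure winning, every branch must remain winning, and one collision from each type is enough to produce any number of copies. This also explains why the lower bound does not transfer by restarting the game from $\bot$: the discarded branches would return to Eve as additional copies.

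Our upper bounds use that Eve sees everything that Adam sees and does, and they do not cover games without this order of information. We also leave open whether doubly exponential memory is necessary in Corollary 7.1.
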